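\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Ai{\mathrm{Ai}}
\def\C{\mathbb{C}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}
\title{Continued Fraction Summing the Generating Function
for the Painlev\'e II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entries of the Hankel determinants for the rational solutions of the
Painlev\'e II equation are known to form a divergent expansion of the
logarithmic derivative of the Airy function. We replace this expansion by a
convergent continued fraction built from the rational solutions themselves,
and find the asymptotic form of its error. We also determine the limit and
the rate of convergence of the corresponding fraction for every other
solution.
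\end{abstract}

\section{Introduction} \label{sec:intro}

This paper is about the summation of the generating function that underlies
the Hankel determinant formula for the Painlev\'e II equation
(P$_{\rm II}$)
\[
\frac{d^2v}{dx^2}=2v^3-4xv+4\alpha .
\]

Define polynomials by $a_0=x$, $a_1=1$ and
$a_{n+1}=a_n'+\sum_{k=0}^{n-1}a_ka_{n-1-k}$, and put $\Delta_0=1$,
$\Delta_n=\det(a_{i+j})_{0\le i,j<n}$. Kajiwara and Ohta \cite{KO} showed
that $v_n=(\log \Delta_n/\Delta_{n-1})'$ is the rational solution with
$\alpha=n$. Iwasaki, Kajiwara and Nakamura \cite{IKN} then found that
\begin{equation} \label{IKN}
t+\frac{\Ai'(t^2-x)}{\Ai(t^2-x)}\ \sim\
\hat G(t)=\frac1{2t}\sum_{n=0}^\infty a_n(x)(-2t)^{-n}
\qquad (t\to\infty,\ |\arg t|<\pi/2).
\end{equation}

Joshi, Kajiwara and Mazzocco \cite{JKM} extended this to an arbitrary
solution $v$. Fix a point $x\in\C$ that is not a pole of $v$, and put
$c=x+(v'-v^2)/2$ and $\gamma=\alpha+1/2$. After a normalization, their
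generating function is the unique formal solution
$\hat G\in t^{-1}\C[[t^{-1}]]$ of
\begin{equation} \label{ric}
\frac{dG}{dt}=(v-2t)G^2+2(2t^2+c-x)G+2\gamma-c(2t+v).
\end{equation}
The series (\ref{IKN}) is the case $v\equiv0$, $\alpha=0$. They proved that
$\hat G$ is $3$-summable, and in \cite{KMO} its relation to the linear
problem of P$_{\rm II}$ was traced to the Toda equation. The series has three
Borel sums $G_0,G_1,G_2$, meromorphic in $\C$ and attached to the sectors
\[
S_j=\{t\ne0:\ |\arg t-2\pi j/3|<\pi/3\},\qquad j\in\mathbb Z/3\mathbb Z .
\]

These results lead from the function $G_j$ to the solutions of
P$_{\rm II}$. We ask for the way back: do the solutions give a
\emph{convergent} expansion of $G_j$ at finite $t$? Let $v_0=v$, $c_0=c$,
and define the B\"acklund transforms $v_n$, which solve P$_{\rm II}$ with
parameter $\alpha+n$, by
\begin{equation} \label{back}
c_n(v_n+v_{n+1})=2(\gamma+n),\qquad c_n+c_{n+1}+v_{n+1}^2=2x .
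\end{equation}
This is the alternative discrete Painlev\'e I equation \cite{FGR}. Consider
\begin{equation} \label{cf}
\cfrac{c_0}{2t+v_1-\cfrac{c_1}{2t+v_2-\cfrac{c_2}{2t+v_3-\cdots}}}\ .
\end{equation}
If no $c_n$ vanishes at $x$, its $n$-th convergent is the Pad\'e approximant
$\Pi_n=P/Q$ of $\hat G$, defined by $Q\ne0$, $\deg Q\le n$ and
$Q\hat G-P=O(t^{-n-1})$; see Lemma \ref{lem:cf}. For $v\equiv0$ this
condition says that $x$ is not a zero of any $\Delta_n$. As $\Pi_n$ always
exists, we state the results for $\Pi_n$ and exclude no value of $x$.

Let $\omega=e^{2\pi i/3}$ and
\[
b=\int_0^\infty\frac{ds}{2\sqrt{s^4+s}},\qquad
\kappa=\frac{\pi}{3\sqrt3\,b^2},\qquad
\Omega_j=\sqrt3\,b\,e^{\pi i/6}\omega^{-j}.
\]
The $\Omega_j$ generate a lattice $\Lambda$, which has as a fundamental
domain the closed hexagon $H$ with vertices $be^{k\pi i/3}$. On each $S_j$
choose $t^{1/2}$ so that $t^{3/2}=(t^{1/2})^3$ has positive real part, and
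put
\[
E_n(t)=\exp\Bigl(-\frac83\,n^{1/2}t^{3/2}
+4\kappa\,\bar x\,n^{1/6}t^{1/2}\Bigr).
\]
For the rational solutions the answer is as follows.

\begin{theorem} \label{thm:rat}
Let $v\equiv0$ and $x\in\C$, and let $G_0(t)$ be the left-hand side of
$(\ref{IKN})$.
\begin{enumerate}
\item[\rm(a)] $\Pi_n(t)\to G_0(t)$ for all $t\in S_0$ outside a set of
Hausdorff dimension zero.
\item[\rm(b)] Take $w_n\in H$ with $w_n\equiv(n+1)b-xn^{1/3}$ modulo
$\Lambda$, and let $q_n=n^{1/6}w_n$. Then
\[
G_0(t)-\Pi_n(t)=-\frac{E_n(t)}{2\pi\,\Ai(t^2-x)^2}\,
\frac{q_n-t^{1/2}}{q_n+t^{1/2}}\,\bigl(1+O(n^{-1/6})\bigr),
\]
uniformly when $t$ lies in a compact subset of $S_0$ on which
$\Ai(t^2-x)\ne0$ and $|t-q_n^2|$ is bounded away from zero.
\item[\rm(c)] The exceptional set in {\rm(a)} cannot be dropped. If $x$ is
real and nonzero, the sequence $\Pi_n(t)$ is unbounded for all $t$ in a dense
$G_\delta$ subset of $(0,\infty)$.
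\end{enumerate}
\end{theorem}

The next theorem covers all solutions. Here $\chi$ is the chordal distance on
the Riemann sphere.

\begin{theorem} \label{thm:gen}
Let $v$ be any solution of {\rm P}$_{\rm II}$ and $x$ any point that is not a
pole of $v$.
\begin{enumerate}
\item[\rm(i)] If $G_0,G_1,G_2$ are pairwise distinct, then $\Pi_n\to G_j$ in
$S_j$ outside a set of Hausdorff dimension zero. At each point off this set,
\[
\log\chi(\Pi_n(t),G_j(t))=\log|E_n(t)|+O(\log^2n).
\]
The convergence in $\chi$ is locally uniform in $S_0\cup S_1\cup S_2$ along a
set of indices of density one, and along all indices if $x=0$.
\item[\rm(ii)] If exactly two of the $G_j$ coincide, and $G$ is their common
value, then $\Pi_n\to G$ in the whole plane. Uniformly on compact sets,
\[
\log\chi(\Pi_n(t),G(t))=-n\log(2+\sqrt3)+O(n^{2/3}).
\]
\item[\rm(iii)] If all three coincide, they are rational and equal to $\Pi_n$
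for large $n$.
\end{enumerate}
\end{theorem}

Case (i) is the generic one, since it says that three of the six Stokes
multipliers of the linear problem are all nonzero. Lemma \ref{lem:rho} gives
the analogue of Theorem \ref{thm:rat}(b) in this case.

For $v\equiv0$ and $x=0$ the approximants come from a classical Stieltjes
fraction in $t^3$, which is listed with its speed of convergence in
\cite[6.22.24]{C}. For complex $x$ or general $v$ there is no positivity to
rely on, and we know of no earlier convergence theorem. The formal link
between Toda lattices and Jacobi fractions is well known \cite{Mo}.

Our proof uses the steepest descent method of Deift and Zhou
\cite{DZ,DKMVZ}. The elliptic curve that occurs is familiar from the
large-parameter asymptotics of P$_{\rm II}$ obtained by Kapaev \cite{K},
Buckingham and Miller \cite{BM}, and Bertola and Bothner \cite{BB}. The two
configurations of cuts used below also occur for orthogonal polynomials with
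a cubic weight \cite{BBDY,DHK}. That spurious poles are governed by a Jacobi
inversion problem is known for convergent series with branch points; see
\cite{AY} and the references there.

\section{Riccati Equation} \label{sec:ric}

We first identify the convergents of (\ref{cf}).

\begin{lemma} \label{lem:cf}
If no $c_n$ vanishes at $x$, the $n$-th convergent of $(\ref{cf})$ is
$\Pi_n$.
\end{lemma}
{\it Proof}.
Equation (\ref{ric}) gives $\hat G=c_0/(2t)-c_0v_1/(4t^2)+\cdots$, so
$G^+=2t+v_1-c_0/\hat G$ is $O(t^{-1})$. With $A=2t^2+c_0-x$ one finds
\begin{align*}
\frac{dG^+}{dt}={}&(v_1-2t)(G^+)^2-2(A+v_1^2-4t^2)G^+\\
&+2+c_0(v_0-2t)+(2t+v_1)(2A+v_1^2-4t^2).
\end{align*}
By (\ref{back}) the coefficient of $G^+$ is $2(2t^2+c_1-x)$, and the second
line is $2(\gamma+1)-c_1(2t+v_1)$. Thus $G^+$ solves (\ref{ric}) with
$(v_1,c_1,\gamma+1)$ in place of $(v,c,\gamma)$. By iteration, (\ref{cf}) is
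the Jacobi fraction of $\hat G$, and the convergents of a Jacobi fraction are
its Pad\'e approximants \cite{W}. \hfill$\Box$
\par\smallskip

Write $[Y]=Y^{(2)}/Y^{(1)}$ for the slope of a vector $Y$. Then $G=[Y]$
solves (\ref{ric}) whenever
\begin{equation} \label{lin}
\frac{dY}{dt}=
\begin{pmatrix}-(2t^2+c-x)&2t-v\\ 2\gamma-c(2t+v)&2t^2+c-x\end{pmatrix}Y .
\end{equation}
This is a form of the Jimbo--Miwa system \cite{JM}. Let $V$ be its space of
solutions. The determinant of two solutions is constant. Put
$\vartheta=2t^3/3-xt$. By the standard theory of irregular singular points
\cite[Chapter 1]{FIKN}, there are solutions, unique up to nonzero factors,
with
\begin{equation} \label{YW}
\begin{aligned}
Y_j&=C_j\,t^{-\gamma}e^{-\vartheta}\bigl((1,0)^T+O(t^{-1})\bigr),
&&|\arg t-2\pi j/3|<\pi/2,\\
W_j&=C_j'\,t^{\gamma}e^{\vartheta}\bigl((0,1)^T+O(t^{-1})\bigr),
&&|\arg t-(2j+1)\pi/3|<\pi/2,
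\end{aligned}
\end{equation}
uniformly in closed subsectors. The Borel sums are $G_j=[Y_j]$, and
$G_j\sim\hat G$ in the sector indicated.

Put $\mu_j=C_{j+1}/C_j$ for $j=0,1,2$, where $Y_3=Y_0$, so that
$C_3=e^{2\pi i\gamma}C_0$. Then
\begin{equation} \label{mu}
Y_{j+1}-\mu_jY_j\in\C W_j,\qquad \mu_0\mu_1\mu_2=e^{2\pi i\gamma}.
\end{equation}
The Pad\'e approximants can be recognized by their growth.

\begin{lemma} \label{lem:pade}
Let $\ell_t$ be a nonzero linear form on $V$ which is entire in $t$. Suppose
that a neighbourhood of $\infty$ is covered by finitely many regions, in each
of which some $Y_j$ and some $W_k$ satisfy $(\ref{YW})$ uniformly and
\[
\ell_t(Y_j)=O(t^{-n-1-\gamma}e^{-\vartheta}),\qquad
\ell_t(W_k)=O(t^{n+\gamma}e^{\vartheta}).
\]
Then for any $Y,\tilde Y\in V$ with $\det(Y,\tilde Y)=\pm1$,
\begin{equation} \label{slope}
\Pi_n=[Y-\rho\tilde Y],\qquad
\chi(\Pi_n,[Y])=\frac{|\rho|}{\|Y\|\,\|Y-\rho\tilde Y\|},\qquad
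\rho=\frac{\ell_t(Y)}{\ell_t(\tilde Y)} .
\end{equation}
\end{lemma}
{\it Proof}.
Write $\ell_t(Y)=Q(t)Y^{(2)}(t)-P(t)Y^{(1)}(t)$ with $P,Q$ entire. By
(\ref{YW}),
\[
(-P,Q)=\bigl(O(t^{-n-1}),O(t^n)\bigr)\bigl(I+O(t^{-1})\bigr)
\]
in every region. So $P,Q$ are polynomials and $\deg Q\le n$. Moreover
$QG_j-P=\ell_t(Y_j)/Y_j^{(1)}=O(t^{-n-1})$, whence $P/Q=\Pi_n$. Finally
$Y-\rho\tilde Y$ is annihilated by $\ell_t$, and
$\chi([U],[U'])=|\det(U,U')|/(\|U\|\|U'\|)$. \hfill$\Box$

\section{The Airy Function} \label{sec:airy}

We shall construct $\ell_t$ for large $n$ by gluing explicit approximations.
Put
\[
s=n^{-1/3}t,\qquad \xi=n^{-2/3}x,\qquad
D(u)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
All bases of $V$ will have determinant $1$. A \emph{frame} is a holomorphic
family of linear maps $Z(s):V\to\C^2$ that preserve the determinant. For a
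basis $B$ of $V$, the image $ZB$ is a $2\times2$ matrix.

We use the small norm theorem for Riemann--Hilbert problems
(\cite[\S7]{DKMVZ}, \cite[Theorem 8.1]{FIKN}) in the following form.

\begin{lemma} \label{lem:glue}
Let $\Gamma$ be a fixed finite union of segments, circular arcs and
half-lines, with no cusps. Let a frame $Z^0$, depending on $n$, be given on
each component of $\C\setminus\Gamma$. Suppose that the two frames $Z^0_\pm$
adjacent to each arc continue to a fixed neighbourhood of the arc (sectorial
for a half-line), and that the jump satisfies
$Z^0_+(Z^0_-)^{-1}=I+O(n^{-2/3}e^{-|s|})$ there. Then for large $n$ there is
an entire frame
\[
Z=\bigl(I+O(n^{-2/3}(1+|s|)^{-1})\bigr)Z^0 .
\]
\end{lemma}

Away from finitely many small discs, $Z^0$ will be defined by
\begin{equation} \label{outer}
Z^0B=M\,D(e^{-n\phi}),\qquad \det M=1,
\end{equation}
where the basis $B$, the matrix $M(s)$ and the function $\phi(s)$ depend on
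the region. Two regions will meet in one of three ways. In each case the
stated jump is read off from (\ref{outer}).

\begin{itemize}
\item \emph{Lens curve.} $M$ and $\phi$ are unchanged, and $B$ changes from
$(Y,U)$ to $(Y,U+\lambda Y)$ with $\lambda$ bounded. The jump is
$I+O(\|M\|^2|e^{-2n\phi}|)$.
\item \emph{Cut.} From the first side to the second, $B$ changes from
$(Y,\tilde Y)$ to $(\tilde Y,-Y)$, and $(M,\phi)$ changes to $(MJ,-\phi)$.
There is no jump.
\item \emph{Ray.} From the first side to the second, $B$ changes from $(Y,W)$
to $(\tilde Y,W/\mu)$, where $\tilde Y=\mu Y+W$, and $(M,\phi)$ changes to
$(MD(\nu),\phi-2\beta)$, where $\nu=\mu e^{-2n\beta}$. If $\mu^{\pm1}$ are
bounded, the jump is $I+O(\|M\|^2|e^{2n\phi}|)$.
\end{itemize}

Inside the discs we use the vectors
\[
A_j(\zeta)=\sqrt{2\pi i}\;\omega^{-j}
\bigl(\Ai(\omega^{-j}\zeta),\ \omega^{-j}\Ai'(\omega^{-j}\zeta)\bigr)^T,
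\]
which satisfy $A_0+A_1+A_2=0$ and $\det(A_j,A_{j+1})=1$. Let
\[
X=\frac23\zeta^{3/2},\qquad
K=\frac{e^{\pi i/4}}{\sqrt2}\begin{pmatrix}1&-i\\-1&-i\end{pmatrix},
\qquad\mbox{so that}\quad D(-i)K=KJ .
\]
By the classical expansion of $\Ai$, the matrices $(A_0,A_1)$ for
$-\pi/3<\arg\zeta<\pi$ and $(A_0,-A_2)$ for $-\pi<\arg\zeta<\pi/3$ have the
form
\begin{equation} \label{air1}
D(\zeta^{-1/4})\,K\,\bigl(I+O(\zeta^{-3/2})\bigr)D(e^{-X}).
\end{equation}
Likewise each matrix in the third column of the table
\begin{equation} \label{table}
\begin{array}{c|c|c|c}
\mbox{side}&\mbox{basis}&\mbox{matrix}&\arg\zeta\\ \hline
\mbox{first}&(Y,\tilde Y)&(A_2,-A_1)&(-5\pi/3,-\pi/3)\\
\mbox{first}&(Y,W)&(A_2,A_0)&(-\pi,\pi/3)\\
\mbox{second}&(\tilde Y,W/\mu)&(-A_1,A_0)&(-\pi/3,\pi)\\
\mbox{second}&(\tilde Y,-Y)&(-A_1,-A_2)&(\pi/3,5\pi/3)
\end{array}
\end{equation}
has, in the range shown, the form
\begin{equation} \label{air2}
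D(\zeta^{-1/4})\,KJ^{-1}\bigl(I+O(\zeta^{-3/2})\bigr)D(e^{X}).
\end{equation}

\begin{lemma} \label{lem:end}
Let a cut and a ray end at the centre $e$ of a disc. Suppose that
$\nu^{\pm1}$ are bounded and that $M=O(|s-e|^{-1/4})$ uniformly in $n$.
Suppose that near the boundary circle
\[
\phi=\pm\beta-\tfrac23f^{3/2},
\]
with the upper sign on the first side. Here $f=f_0+O(n^{-2/3})$ is
holomorphic near the closed disc, $f_0$ is a fixed conformal map with
$f_0(e)=0$, and $\arg f_0$ is continuous off the cut. Suppose finally that on
each closed arc of the circle, the side, the basis and $\arg f_0$ agree with
one row of $(\ref{table})$. Then there is a frame on the disc whose jump
against $(\ref{outer})$ is $I+O(n^{-2/3})$.
\end{lemma}
{\it Proof}.
Put $\nu^{1/2}=\mu^{1/2}e^{-n\beta}$ and
$T=MD(\nu^{\pm1/2})JK^{-1}D(f_0^{1/4})$. This matrix is continuous across the
ray. It is also continuous across the cut, where $f_0^{1/4}$ is multiplied by
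$i$ and $K^{-1}D(i)=J^{-1}K^{-1}$. Since $T=O(|s-e|^{-1/2})$, it is
holomorphic in the disc.

Define $\mathcal A(\zeta):V\to\C^2$ by $Y\mapsto\mu^{-1/2}A_2$ and
$\tilde Y\mapsto-\mu^{1/2}A_1$, and take the frame
$TD(n^{1/6})\mathcal A(n^{2/3}f)$. The map $\mathcal A$ sends each basis in
(\ref{table}) to the matrix in the same row times $D(\mu^{\mp1/2})$. Also
$e^X\mu^{\mp1/2}=e^{-n\phi}\nu^{\mp1/2}$. By (\ref{air2}) and
$f_0/f=1+O(n^{-2/3})$, the frame sends $B$ to
$M(I+O(n^{-2/3}))D(e^{-n\phi})$ near the circle. \hfill$\Box$

\section{The Elliptic Curve} \label{sec:ell}

In this section the $G_j$ are pairwise distinct, so the $Y_j$ are pairwise
independent. We normalize
\[
Y_0+Y_1+Y_2=0,\qquad \det(Y_j,Y_{j+1})=1,\qquad W_j=Y_{j+1}-\mu_jY_j .
\]
By (\ref{mu}) we may write $\mu_j=\exp(2\pi i(\gamma+1)/3+l_j)$ with
$l_0+l_1+l_2=0$. Define $w_n\in H$ and $q_n$ by
\begin{equation} \label{wn}
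w_n\equiv(n+1)b-xn^{1/3}+\frac1{2\sqrt3\,\pi}\sum_{j=0}^2l_j\Omega_j
\pmod\Lambda,\qquad q_n=n^{1/6}w_n .
\end{equation}

Let $e_j=e^{(2j+1)\pi i/3}$. The cuts are the segments $[0,e_j]$, and the
rays are their prolongations from $e_j$ to $\infty$. Their first side is
$S_j$ and their second side is $S_{j+1}$. The lens curves are the unit circle
and the bisectors of the $S_j$. Fix small discs about $0,e_0,e_1,e_2$, and
put
\[
R_0=\sqrt{s^4+s},\qquad R=\sqrt{s^4-\xi s^2+s-\kappa\bar\xi},
\]
both holomorphic off the cuts and asymptotic to $s^2$. For $R$, the cuts are
bent inside the discs so as to end at its zeros. In each $S_j$ define
\[
\phi=2\int^s R\,ds,\qquad z=\int_0^s\frac{ds}{2R_0},\qquad
\psi=\int_0^s\frac{s\,ds}{R_0},
\]
where the first integral starts at the zero of $R$ near $0$. Let $\beta_j$ be
the value of $\phi$, taken from $S_j$, at the zero near $e_j$.

The integrals $m_k=\int_0^1r^k(r-r^4)^{-1/2}dr=\frac13
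\mathrm B(\frac{2k+1}6,\frac12)$ satisfy $m_0=\sqrt3\,b$ and
$m_0m_2=\pi/\sqrt3$. Hence $m_2=\kappa m_0$. The function $z$ is a
Schwarz--Christoffel map of $S_j$ onto the quadrilateral with vertices $0$,
$\Omega_j/2$, $\omega^{-j}b$, $-\Omega_{j-1}/2$. These quadrilaterals and
their negatives tile $H$. At infinity,
\[
z=\omega^{-j}b-\frac1{2s}+\cdots,\qquad
\omega^{-j}b\equiv b\not\equiv-b\pmod\Lambda,\qquad
|e^\psi|\asymp|s| .
\]
Across a cut, $\phi,z,\psi$ change sign. Across the $j$-th ray they decrease
by $2\beta_j$, $\Omega_j$, $2\pi i/3$ respectively.

\begin{lemma} \label{lem:phi}
We have $\beta_0+\beta_1+\beta_2=\pi i$ and
\begin{equation} \label{beta}
\beta_j=\frac{\pi i}3+2i\kappa\,\Im(\bar\Omega_j\xi)+O(|\xi|^2).
\end{equation}
For some $\delta>0$ and all large $n$, outside the discs,
$\Re\phi\ge\delta(1+|s|^3)$ on the lens curves and
$\Re\phi\le-\delta(1+|s|^3)$ on the rays.
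\end{lemma}
{\it Proof}.
The first assertion follows from $2R=2s^2-\xi+s^{-1}+O(s^{-2})$.

For $\xi=0$ we have $\phi=\frac43\int_0^u\sqrt{1+u^2}\,du$ with
$u=(\omega^{-j}s)^{3/2}$, so $\beta_j=\pi i/3$. A period is holomorphic in
the coefficients of $R^2$, and the first variation of $\beta_j$ is
\[
-\int_0^{e_j}\frac{\kappa\bar\xi+\xi s^2}{R_0}\,ds
=-e^{\pi i/6}\bigl(\kappa m_0\,\omega^{-j}\bar\xi+m_2\,\omega^{j+1}\xi\bigr)
=2i\kappa\,\Im(\bar\Omega_j\xi).
\]

For $\xi=0$, $\Re\phi$ is positive for $u>0$ and negative for $u=\pm iy$,
$y>1$. On $u=e^{i\tau}$ it is even in $\tau$ and vanishes at $\tau=\pi/2$.
Its derivative $-\frac43\sqrt{2\cos\tau}\,\sin(3\tau/2)$ is negative for
$0<\tau<\pi/2$. Together with $\phi\sim2s^3/3$, this gives the inequalities
for $\xi=0$. They persist because the perturbation changes $\phi$ by
$O(|\xi|(1+|s|))$. \hfill$\Box$
\par\smallskip

The term $\kappa\bar\xi$ in $R$ was chosen to make the linear term in
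(\ref{beta}) imaginary. As a result the numbers $\nu_j=\mu_je^{-2n\beta_j}$
and their inverses are bounded. We now construct $M$.

\begin{lemma} \label{lem:M}
There is a matrix $M$ of determinant $1$, holomorphic in each $S_j$, which is
multiplied on the right by $J$ across the cuts and by $D(\nu_j)$ across the
rays. Uniformly in $n$, it is bounded on compact sets away from
$e=0,e_0,e_1,e_2$, it is $O(|s-e|^{-1/4})$ near these points, and
\begin{equation} \label{growth}
M=\begin{pmatrix}O(s^{-\gamma-1})&O(s^{\gamma})\\
O(s^{-\gamma})&O(s^{\gamma+1})\end{pmatrix}\qquad(s\to\infty).
\end{equation}
Its first row is
\begin{equation} \label{row}
R_0^{-1/2}\bigl(h(z)e^{-(\gamma+1)\psi},\ -i\,h(-z)e^{(\gamma+1)\psi}\bigr),
\qquad h(z)=e^{pz}\frac{\sigma(z-w)}{\sigma(z-b)} .
\end{equation}
Here $R_0^{-1/2}\sim1/s$, $\sigma$ is the Weierstrass function of $\Lambda$,
$p=O(1)$ and $w=w_n+O(n^{-1/3})$.
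\end{lemma}
{\it Proof}.
The factor $R_0^{-1/2}$ is continuous across the rays and is multiplied by
$-i$ across the cuts. Hence a row of the form (\ref{row}), with any
meromorphic function $h$, has the required behaviour on the cuts. It has the
required behaviour on the rays if
\begin{equation} \label{mult}
h(z-\Omega_j)=e^{\,l_j-2n\beta_j}\,h(z),\qquad j=0,1,2 .
\end{equation}
The three multipliers have product $1$, and $\sum\Omega_j=0$. So it is enough
to satisfy two of these equations.

The lattice $\Lambda$ is hexagonal with cell area $\pi/(2\kappa)$. Therefore
the quasi-period of the Weierstrass zeta function along $\Omega_j$ is
$2\kappa\bar\Omega_j$, and the function $h$ in (\ref{row}) satisfies
\[
h(z-\Omega_j)=\exp\bigl(2\kappa\bar\Omega_j(w-b)-\Omega_jp\bigr)h(z).
\]
The exponents for $j=0,1$ form an invertible affine function of $(w,p)$. The
exponents equal $l_j$ for a pair with
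$w-b=\sum l_j\Omega_j/(2\sqrt3\,\pi)$, as one sees by multiplying by
$\Omega_j$ and summing.

Adding $(d,2\kappa\bar d)$ to $(w,p)$ adds $4i\kappa\,\Im(\bar\Omega_jd)$ to
the exponents. Modulo $2\pi i$, this is $0$ for $d\in\Lambda$ and $-2\pi i/3$
for $d=b$. By (\ref{beta}), it is thus $-2n\beta_j+O(n^{-1/3})$ for
$d\equiv nb-xn^{1/3}$. After reducing $d$ modulo $\Lambda$ and correcting
$(w,p)$ by $O(n^{-1/3})$, we obtain (\ref{mult}) with $w$ and $p$ as stated.

The functions
\[
h_1=e^{pz}\frac{\sigma(z-w+2b)}{\sigma(z+b)},\qquad
h_2=e^{pz}\frac{\sigma(z-w-2b)\,\sigma(z+b)}{\sigma(z-b)^2}
\]
also satisfy (\ref{mult}). In $H$, the poles of $h,h_1,h_2$ lie at vertices,
which correspond to $s=\infty$. Their orders give the first row of
(\ref{growth}) for $h$, and the second row for $h_1$ and $h_2$.

The determinant of the rows built from $h$ and $h_k$ has no jumps, and its
singularities are removable. Letting $s\to\infty$ shows that it is the
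constant $4i\sigma(w-b)^2$ for $k=1$ and $-4i\sigma(w+b)^2$ for $k=2$. Since
$b\not\equiv-b$ and $w$ is bounded, the larger of the two in modulus is
bounded away from zero. We take the corresponding row, divided by this
constant, as the second row of $M$. \hfill$\Box$

\begin{lemma} \label{lem:rho}
In $S_j$ we have $\Pi_n=[Y_j-\rho_nY_{j+1}]$ with
\begin{equation} \label{rho}
\rho_n(t)=iE_n(t)\,\frac{q_n-t^{1/2}+r_n^-(t)}{q_n+t^{1/2}+r_n^+(t)} .
\end{equation}
On any relatively compact open subset of $S_j$, the functions $r_n^\pm$ are
holomorphic for large $n$ and are uniformly $O(n^{-1/6}(1+|q_n|))$.
\end{lemma}
{\it Proof}.
Outside the discs define $Z^0$ by (\ref{outer}), with the following bases in
$S_j$:
\[
\begin{array}{c|c|c}
&|s|<1&|s|>1\\ \hline
\mbox{half adjacent to }S_{j+1}&(Y_j,Y_{j+1})&(Y_j,W_j)\\
\mbox{half adjacent to }S_{j-1}&(Y_j,-Y_{j-1})&(Y_j,W_{j-1}/\mu_{j-1})
\end{array}
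\]
The regions then meet as described in \S\ref{sec:airy}. By Lemmas
\ref{lem:phi} and \ref{lem:M}, the jumps on and near the lens curves and rays
are exponentially close to $I$.

Near $e_j$ the zero of $R^2$ is simple, so $\phi=\pm\beta_j-\frac23f^{3/2}$
with $f$ conformal and $f=f_0+O(\xi)$. At $e_j$, $\arg f_0$ is $0$ along the
ray, $\pm\pi/2$ along the unit circle and $\pm\pi$ along the cut. Hence Lemma
\ref{lem:end} applies if the disc is small.

Near $0$ write $\phi=\frac23f^{3/2}$, where $f=f_0+O(\xi)$ and
$f_0=2^{2/3}s+\cdots$. In $S_j$ we use the branch
$f^{1/4}=\omega^j(\omega^{-j}f)^{1/4}$, with the principal root on the right.
Since $A_{j+k}(\zeta)=D(\omega^{-j})A_k(\omega^{-j}\zeta)$, formula
(\ref{air1}) holds with this branch for $(A_j,A_{j+1})$ and $(A_j,-A_{j-1})$
in the rotated ranges. The root $f_0^{1/4}$ is multiplied by $i$ across each
cut. As in Lemma \ref{lem:end}, it follows that $T=MK^{-1}D(f_0^{1/4})$ is
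holomorphic and bounded in the disc. Define
\[
Z^0Y_k=T\,D(n^{1/6})\,A_k(n^{2/3}f),\qquad k=0,1,2 .
\]
By (\ref{air1}) the jump on the boundary circle is $I+O(n^{-2/3})$.

Lemma \ref{lem:glue} now gives an entire frame $Z$. Let $\ell_t$ be its first
row. For fixed $n$ we have $|e^{n\phi}|\asymp|t^ne^{\vartheta}|$ at infinity.
So (\ref{growth}) and $Z=(I+O(1/s))Z^0$ show that $\ell_t$ satisfies the
hypotheses of Lemma \ref{lem:pade}. Thus
$\rho_n=\ell_t(Y_j)/\ell_t(Y_{j+1})$.

Let $t$ lie in a compact subset of $S_j$. Then $|s|\asymp n^{-1/3}$, and
\[
f_0/f=1+O(n^{-1/3}),\quad |n^{2/3}f|\asymp n^{1/3},\quad
|f|^{-1/4}\asymp|R_0|^{-1/2},\quad \psi=O(n^{-1/2}).
\]
The definition of $Z^0$ in the central disc, together with (\ref{air1}) and
(\ref{row}), gives
\[
\bigl(e^{n\phi}\ell_t(Y_j),\ e^{-n\phi}\ell_t(Y_{j+1})\bigr)
=R_0^{-1/2}\Bigl(\bigl(h(z),-ih(-z)\bigr)+O(n^{-1/3})\Bigr).
\]
Near $H$ the only zero of $\sigma$ is the origin. Hence
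$h(\pm z)=h_*(w\mp z)(1+O(z))$ with a constant $|h_*|\asymp1$. Since
$z=n^{-1/6}t^{1/2}(1+O(1/n))$ and $n^{1/6}w=q_n+O(n^{-1/6})$, we obtain
(\ref{rho}) with $e^{-2n\phi}$ in place of $E_n$.

Finally, for bounded $t$,
\[
n^{4/3}R^2=t^4-xt^2+nt-\kappa\bar xn^{2/3}=(t-t_*)(n+O(1)),
\]
where $t_*=\kappa\bar xn^{-1/3}+O(n^{-5/3})$. Therefore
\[
2n\phi=\tfrac83n^{1/2}(t-t_*)^{3/2}+O(n^{-1/2}),\qquad
e^{-2n\phi}=E_n\bigl(1+O(n^{-1/6})\bigr).
\]
The last factor is absorbed into $r_n^-$. \hfill$\Box$
\par\smallskip\noindent
{\it Proof of Theorem $\ref{thm:gen}$}(i).
Fix a closed disc $U\subset S_j$, and let $g_n^\pm=q_n\pm t^{1/2}+r_n^\pm$.
If $|q_n|$ exceeds a constant depending on $U$, then $|g_n^-/g_n^+|\asymp1$
on $U$. Otherwise the $g_n^\pm$ are bounded, and Cauchy's estimate for
$r_n^\pm$ gives
\[
|g_n^\pm(t)-g_n^\pm(t')|\ge\delta|t-t'|\qquad(t,t'\in U)
\]
for large $n$. If $t_n^\pm$ minimizes $|g_n^\pm|$ on $U$, it follows that
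$|g_n^\pm(t)|\ge\delta|t-t_n^\pm|/2$.

The points within $\exp(-\log^2n)$ of $t_n^+$ or $t_n^-$ for infinitely many
$n$ form a set of Hausdorff dimension zero, because
$\sum\exp(-\epsilon\log^2n)<\infty$ for every $\epsilon>0$. At all other
points of $U$ we have $\log|\rho_n|=\log|E_n|+O(\log^2n)$. In particular
$\rho_n\to0$, and $\chi(\Pi_n,G_j)\asymp|\rho_n|$ by (\ref{slope}). Countably
many discs $U$ cover the three sectors.

Along indices with $|q_n|\to\infty$ or $q_n=0$, formula (\ref{rho}) gives
$\rho_n\to0$ locally uniformly. If $x=0$, then $w_n$ modulo $\Lambda$ depends
only on $n$ modulo $3$, because $3b\in\Lambda$. So all indices are covered.

Let $x\ne0$. In each residue class modulo $3$, the right side of (\ref{wn})
moves, modulo $\Lambda$, along a line with constant speed in the variable
$n^{1/3}$. Among the $\asymp m^2$ indices with $m\le n^{1/3}<m+1$, only
$O(m^{7/4})$ therefore satisfy $|w_n|<n^{-1/12}$. The remaining indices have
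density one and satisfy $|q_n|\ge n^{1/12}$. \hfill$\Box$
\par\smallskip\noindent
{\it Proof of Theorem $\ref{thm:rat}$}.
For $v=0$, $c=x$, $\gamma=1/2$, the normalized solutions of (\ref{lin}) are
\[
Y_j=\sqrt{-2\pi i}\;\omega^j
\begin{pmatrix}\Ai(\omega^j(t^2-x))\\
t\,\Ai(\omega^j(t^2-x))+\omega^j\Ai'(\omega^j(t^2-x))\end{pmatrix}.
\]
They are pairwise independent, so (a) follows from Theorem \ref{thm:gen}(i).

Here $C_j$ is proportional to $\omega^je^{\pi ij/3}=(-1)^j$. Thus $\mu_j=-1$,
and we may take $l_j=0$ in (\ref{wn}). Moreover
\[
G_0-\Pi_n=\frac{\rho_n}{Y_0^{(1)}\bigl(Y_0^{(1)}-\rho_nY_1^{(1)}\bigr)} .
\]
Under the hypotheses of (b) we have $|q_n\pm t^{1/2}|\asymp1+|q_n|$, so (b)
follows from (\ref{rho}).

For (c), take $t_0>0$ with $\Ai(t_0^2-x)\ne0$. The real sequence
$xn^{1/3}-t_0^{1/2}n^{-1/6}$ is unbounded and has steps $O(n^{-2/3})$. So for
infinitely many $n\equiv2\pmod3$ it is within $O(n^{-2/3})$ of
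$3b\mathbb Z\subset\Lambda$. Along these indices $q_n\to-t_0^{1/2}$.

Near $t_0$, $\Pi_n$ is the slope of the nonvanishing vector
$g_n^+Y_0-iE_ng_n^-Y_1$. Its first component tends uniformly to
$(t^{1/2}-t_0^{1/2})Y_0^{(1)}$. By Hurwitz's theorem, $\Pi_n$ has exactly one
pole in a small disc about $t_0$, and this pole tends to $t_0$. It is real,
because $\Pi_n$ has real coefficients. Hence for each $m$ the open set
\[
\{t>0:\ |\Pi_n(t)|>m\ \mbox{for some }n\ge m\}
\]
is dense in $(0,\infty)$, and Baire's theorem gives (c). \hfill$\Box$

\section{The Degenerate Cases} \label{sec:deg}

The substitution $(t,x,v,c,G)\mapsto(\omega t,\omega^2x,\omega v,\omega^2c,
\omega G)$ preserves (\ref{ric}) and permutes the sectors. In case (ii) we
may therefore assume $G_1=G_2\ne G_0$. Take $Y_2=-Y_1$ and $\det(Y_0,Y_1)=1$.
Then $Y_1$ satisfies (\ref{YW}) for $\pi/6<\arg t<11\pi/6$, and $\mu_1=-1$.
By rescaling $(Y_0,Y_1)$ to $(\lambda Y_0,Y_1/\lambda)$, according to the
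parity of $n$, we arrange that
\[
\mu_0=(-1)^{n+1}e^{\pi i\gamma},\qquad \mu_2=(-1)^ne^{\pi i\gamma}.
\]
Put $W_j=Y_{j+1}-\mu_jY_j$ for $j=0,2$, and normalize $W_1$ by
$\det(Y_1,W_1)=1$.

The curve now has genus zero. Let
\[
R=(s-d)\sqrt{s^2+2ds+3d^2-\xi},\qquad 4d^3-2\xi d+1=0,
\]
with $d$ near $-4^{-1/3}$. As before, $2R=2s^2-\xi+s^{-1}+O(s^{-2})$. In the
variable $u=4^{1/3}s$, the branch points for $\xi=0$ are $u_\pm=1\pm i\sqrt2$.

The cut is the segment $[u_-,u_+]$, and the rays leave $u_\pm$ in the
directions $\pm\pi/3$. Together they divide the plane into a right part and a
left part. Let $\phi$ be the primitive of $2R$ which equals $\pm\pi i/2$ at
the branch points near $u_\pm$ in the right part, and $\mp\pi i/2$ in the
left part. These conditions are consistent because $2R$ has $s^{-1}$
coefficient $1$.

The lens curves are the half-line $[1,\infty)$, the other three sides of the
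rectangle with vertices $u_\pm$ and $-1\pm i\sqrt2$, and the half-lines
leaving $-1\pm i\sqrt2$ in the directions $\pm2\pi/3$.

Define $\psi$ in each part by $\sinh\psi=\pm(u-1)/\sqrt2$ and $\psi(1)=0$.
Here and in the next two formulas for $\phi$ and $M$, the upper sign refers
to the right part. For $\xi=0$,
\begin{equation} \label{phideg}
\phi=\psi+\sinh\psi\cosh\psi\pm\frac{\sqrt2}3\cosh^3\psi,\qquad
\frac{d\phi}{du}=\frac{u+1}2\sqrt{(u-u_+)(u-u_-)} .
\end{equation}

\begin{lemma} \label{lem:deg}
For $\xi=0$ and $u\ne u_\pm$, $\Re\phi$ is positive on the lens curves and on
the right side of the cut, and negative on the rays.
\end{lemma}
{\it Proof}.
By symmetry it suffices to consider $\Im u\ge0$. On the right side of the cut
$\Re\phi=\frac{\sqrt2}3\cos^3(\Im\psi)>0$, and $\phi$ increases along
$[1,\infty)$. Also $\Re\phi(u_+)=0$ and
$\phi(-1)=\mathrm{arcsinh}\sqrt2>0$.

Along a line of direction $\delta$, the derivative of $\phi$ has argument
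\[
\delta+\arg(u+1)+\tfrac12\arg(u-u_+)+\tfrac12\arg(u-u_-).
\]
Bounding each term by its values at the ends of the arc gives the following
ranges, modulo $360^\circ$:
\[
\begin{array}{l|c}
\mbox{from $u_+$ to $-1+i\sqrt2$}&[-10^\circ,63^\circ]\\
\mbox{from $-1$ to $-1+i\sqrt2$}&[-28^\circ,0^\circ]\\
\mbox{from $-1+i\sqrt2$ to $\infty$}&[-30^\circ,33^\circ]\\
\mbox{from $u_+$ to $\infty$}&[155^\circ,195^\circ]
\end{array}
\]
So $\Re\phi$ increases on the first three arcs and decreases on the last.
\hfill$\Box$
\par\smallskip\noindent
{\it Proof of Theorem $\ref{thm:gen}$}(ii), (iii).
With $k=\gamma+1/2$, put
\[
M=(2\cosh\psi)^{-1/2}
\begin{pmatrix}e^{-k\psi}&\pm e^{k\psi}\\
\mp e^{(1-k)\psi}&e^{(k-1)\psi}\end{pmatrix},
\]
the root being positive on the real axis. This matrix has determinant $1$,
satisfies (\ref{growth}), and is $O(|u-u_\pm|^{-1/4})$ at the branch points.
On passing from right to left, $\psi$ changes sign on the cut, decreases by
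$\pi i$ on the upper ray, and increases by $\pi i$ on the lower ray.
Accordingly $M$ is multiplied by $J$, $D(-e^{\pi i\gamma})$ and
$D(-e^{-\pi i\gamma})$.

Define $Z^0$ by (\ref{outer}) with the following bases. In the right part use
$(Y_0,W_0)$ above the real axis and $(Y_0,W_2/\mu_2)$ below it. In the
rectangle use $(Y_1,-Y_0)$. In the three unbounded regions of the left part,
taken counterclockwise, use $(Y_1,W_0/\mu_0)$, $(Y_1,W_1)$ and $(Y_1,-W_2)$.

The upper ray is of the type described in \S\ref{sec:airy}. Its first side is
the right one, with $(Y,\tilde Y)=(Y_0,Y_1)$, $\beta=\pi i/2$ and
$\nu=-e^{\pi i\gamma}$. So is the lower ray, once the signs of both $B$ and
$M$ are changed in the left part. Its first side is the left one, with
$(Y,\tilde Y)=(Y_2,Y_0)$, $\beta=\pi i/2$ and $\nu=e^{\pi i\gamma}$. The
segment $[u_-,u_+]$ acts as a cut combined with a lens curve on its right
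side. By Lemma \ref{lem:deg}, all these jumps are exponentially close to $I$
outside small discs about $u_\pm$, also for small $\xi$.

At $u_+$, formula (\ref{phideg}) shows that the direction $\delta$
corresponds to $\arg f_0=\delta-\delta_0$, where
$\delta_0=\frac23(\frac{3\pi}4-\arctan\frac1{\sqrt2})$ lies between
$66^\circ$ and $67^\circ$. The three regions at $u_+$ occupy
\[
-90^\circ\le\delta\le60^\circ,\qquad 60^\circ\le\delta\le180^\circ,\qquad
180^\circ\le\delta\le270^\circ,
\]
so they agree with the last three rows of (\ref{table}). By reflection, the
regions at $u_-$ agree with the first three rows. Lemmas \ref{lem:end} and
\ref{lem:glue} give an entire frame $Z$, and its first row $\ell_t$ satisfies
the hypotheses of Lemma \ref{lem:pade}.

For bounded $t$, the point $u=O(n^{-1/3})$ lies inside the rectangle. Both
entries of the first row of $M$ are nonzero at $u=0$. Hence
\[
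|\ell_t(Y_1)/\ell_t(Y_0)|\asymp|e^{-2n\phi}| .
\]
At $u=0$ we have $\sinh\psi=1/\sqrt2$, and (\ref{phideg}) gives
$\phi=\psi=\frac12\log(2+\sqrt3)$ for $\xi=0$. Thus
$2n\phi=n\log(2+\sqrt3)+O(n^{2/3})$, and (ii) follows from (\ref{slope}).

In case (iii) the common function is meromorphic in $\C$ and is asymptotic to
$\hat G$ in every direction. It is therefore rational, with Taylor series
$\hat G$ at $\infty$. It equals $\Pi_n$ as soon as $n$ reaches its degree.
\hfill$\Box$

\section{Concluding Discussions} \label{sec:concl}

We have shown that the B\"acklund orbit of a solution of P$_{\rm II}$ sums
the generating function of its Hankel entries. In the rational case the
single fraction (\ref{cf}) represents the three functions
\[
t+\omega^j\,\frac{\Ai'(\omega^j(t^2-x))}{\Ai(\omega^j(t^2-x))},
\]
one in each sector $S_j$. The opening of the sector in Theorem \ref{thm:rat}
therefore cannot be increased. In the degenerate case (ii) the convergence is
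faster, but in one of the three sectors the limit is not the Borel sum.

Our estimates are for fixed $x$, and in case (i) they do not cover the three
half-lines that separate the sectors. When $x$ grows like $n^{2/3}$, the
curve is no longer close to $R^2=s^4+s$, and one may ask how the rate of
convergence changes. It would also be interesting to know whether the
generating functions for the other Painlev\'e equations, and for the
P$_{\rm II}$ hierarchy, are summed by their continued fractions in the same
way.

\end{document}
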